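\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\from}{\colon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Splittings of convergence groups acting on dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let a finitely generated group act as a convergence group on a dendrite,
  without a global fixed point. We show that it splits over a finite or
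  two-ended subgroup if it has no infinite locally finite subgroup, and that it
  need not do so otherwise. This answers a question of Bowditch, and removes
  finite presentability from his theorem on cut points in limit sets.
\end{abstract}

\section{Introduction}

Convergence actions abstract the dynamics of a Kleinian group on its limit set.
They include the actions of hyperbolic and relatively hyperbolic groups on
their boundaries, and much of their interest comes from the way in which
connectedness properties of the space reflect splittings of the group. The best
known instance concerns a one-ended hyperbolic group. Its boundary has no cut
point, by work of Bowditch~\cite{treelike}, Levitt~\cite{levitt} and
Swarup~\cite{swarup}, and is therefore locally connected, by work of Bestvina
and Mess~\cite{bestvinamess}.

Dendrites are central to the proof. Bowditch~\cite{treelike} shows that, under
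mild hypotheses, a convergence action on a continuum with a cut point descends
to a convergence action on a dendrite. One then wants to extract a splitting of
the group. This leads to the following question, which goes back
to~\cite{treelike}.

\begin{question}\label{q:main}
  Let a finitely generated group act as a convergence group on a dendrite,
  without a global fixed point. Must it split over a finite or two-ended
  subgroup? Is this at least true when there are no parabolic elements?
\end{question}

Bowditch~\cite{dendrons} and Levitt~\cite{levitt} obtained positive answers for
finitely presented groups with no infinite torsion subgroup. Both pass to an
isometric action on an $\R$-tree and apply the Rips
machine~\cite{bestvinafeighn}. Levitt's step has since been extended to
relatively finitely presented groups by Dasgupta and
Hruska~\cite{dasguptahruska}, and to finitely generated groups, with less
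control of arc stabilisers, by Dru\c{t}u and Sapir~\cite{drutusapir}. In the
other direction, Dunwoody~\cite{dunwoody} and Minasyan~\cite{minasyan} showed
that an action of a finitely generated group on an $\R$-tree with finite arc
stabilisers need not give a splitting of this kind. Finiteness of arc
stabilisers is weaker than the convergence property, as the action of a dense
group of translations on $\R$ shows.

We answer Question~\ref{q:main} with the following pair of theorems.

\begin{theorem}\label{thm:positive}
  Let $G$ be a finitely generated group with no infinite locally finite
  subgroup, acting as a convergence group on a dendrite without a global fixed
  point. Then $G$ splits over a finite subgroup, or over a two-ended subgroup
  that contains a loxodromic element.
\end{theorem}

\begin{theorem}\label{thm:negative}
  There is a one-ended finitely generated group that has a minimal convergence
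  action on a dendrite with no parabolic elements, but does not split over any
  finite or two-ended subgroup.
\end{theorem}

Since the two-ended subgroup in Theorem~\ref{thm:positive} contains a
loxodromic element, the theorem applies to cut points without any appeal to
accessibility. For finitely presented groups the following is a theorem of
Bowditch~\cite{connectedness}. We write $\Lambda H$ for the limit set of $H$.

\begin{corollary}\label{cor:cutpoints}
  Let $G$ be a one-ended finitely generated group with no infinite torsion
  subgroup, with a minimal convergence action on a metrisable continuum $Z$.
  Suppose that $(Z-\Lambda H)/H$ is disconnected whenever $G$ splits over a
  two-ended subgroup $H$ containing a loxodromic element. Then every cut point
  of $Z$ is a parabolic fixed point.
\end{corollary}

In Section~\ref{sec:trees} we isolate the property of a tree action that
corresponds to the convergence property: only finitely many translates of one
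arc contain another. We call this having finite overlaps.

In Section~\ref{sec:length} we use finite overlaps to measure arcs in a
dendrite, by packing them with translates of a very short arc. This is the
method of H\"older's theorem on Archimedean groups and of the construction of
Haar measure. It gives an isometric action that still has finite overlaps, to
which a theorem of Guirardel~\cite{guirardel} applies.

In Section~\ref{sec:example} we build the group of Theorem~\ref{thm:negative}
as a limit of amalgams. The construction is a variant of the folding sequences
of Dunwoody and Minasyan~\cite{dunwoody,dunwoodyminasyan,minasyan}. What we add
is control of the turns created at each stage, so that the scale of a turn can
be read off from its orbit. This is what forces overlaps to be finite.

Section~\ref{sec:conclusion} assembles the proofs and records what remains open.

\section{Dendrites and real trees}\label{sec:trees}

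\subsection{Convergence groups}

A group \emph{splits over} $H$ if it is a non-trivial amalgam or an HNN
extension with edge group $H$.

An action of $G$ on a compact metrisable space $Z$ with at least three points
is a \emph{convergence action} if every sequence of distinct elements has a
subsequence $(g_n)$ for which there are $a,b\in Z$ with $g_n\to a$ locally
uniformly on $Z-\set b$. The points $a$ arising in this way form the
\emph{limit set} $\Lambda G$, which is closed and invariant. We use the
following facts from~\cite{tukia}; see also~\cite{configuration}.
\begin{enumerate}
  \item An element $g$ of infinite order is either \emph{loxodromic} or
    \emph{parabolic}. In the first case it has two fixed points $g^\pm$, and
    $g^{\pm n}z\to g^\pm$ for all other points $z$. In the second it has one
    fixed point, to which $g^{\pm n}z$ converges for all $z$.
  \item If $G$ is infinite then $\Lambda G$ is non-empty. It contains every
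    point with infinite stabiliser. If it has more than two points then $G$
    acts minimally on it.
  \item If two disjoint open sets meet $\Lambda G$ then some loxodromic element
    has a fixed point in each.
\end{enumerate}

A \emph{dendrite} is a locally connected metrisable continuum with more than
one point that contains no circle. In a dendrite or an $\R$-tree we write
$[x,y]$ for the unique segment from $x$ to $y$, and $(x,y)$ for the segment
without its end points. An \emph{arc} is a segment $[x,y]$ with $x\neq y$. By
local connectedness, if $x_n$ and $y_n$ converge to the same point of a
dendrite then $[x_n,y_n]$ shrinks to that point.

Two arcs $[x,y]$ and $[x,y']$ define the same \emph{germ} at $x$ if they have
more than $x$ in common. A germ \emph{lies in} an arc if it is represented by a
sub-arc. If an arc is cut in two then each of its germs lies in exactly one of
the pieces.

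\subsection{Finite overlaps}\label{sec:overlaps}

\begin{definition}
  An action of $G$ on an $\R$-tree, or on a convex subset of a dendrite, has
  \emph{finite overlaps} if for all arcs $I$ and $J$ there are only finitely
  many $g\in G$ with $J\subset gI$.
\end{definition}

In particular, arc stabilisers are then finite.

For the rest of this subsection let $G$ be generated by a finite set $S$ and
act as a convergence group on a dendrite $D$ without a global fixed point. A
finite group would preserve a finite subtree of $D$, and so would fix a point.
Therefore $G$ is infinite and $\Lambda G$ has at least two points.

Choose $p\in(\xi,\xi')$ for some distinct $\xi,\xi'\in\Lambda G$. Put
$K_s=[p,sp]$ for $s\in S$, and let $Y$ be the union of all translates of the
segments $K_s$. Then $Y$ is the convex hull of $Gp$, and is not a point. Every
arc in $Y$ is a finite concatenation of sub-arcs of translates of the $K_s$.

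\begin{lemma}\label{lem:axis}
  Every arc in $Y$ is contained in $(g^-,g^+)$ for some loxodromic $g$.
\end{lemma}

\begin{proof}
  Let $Y'$ be the union of the sets $(\xi,\xi')$ with $\xi,\xi'\in\Lambda G$,
  and let $x$ and $y$ be distinct points of $Y'$. Some component of $D-\set x$
  not containing $y$ meets $\Lambda G$, and so does some component of
  $D-\set y$ not containing $x$. These components are open and disjoint, so a
  loxodromic $g$ has a fixed point in each, and $[x,y]\subset(g^-,g^+)$. In
  particular $Y'$ is convex. It contains $Gp$, and hence $Y$.
\end{proof}

\begin{lemma}\label{lem:overlaps}
  The action of $G$ on $Y$ has finite overlaps.
\end{lemma}

\begin{proof}
  Suppose that $J\subset g_nI$ with the $g_n$ distinct. We may assume that
  $g_n\to a$ on $D-\set b$. By Lemma~\ref{lem:axis} we can extend $I$ at both
  ends, so $I\subset[x,y]$ with $x,y\neq b$. Then $[g_nx,g_ny]$ shrinks to $a$
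  while containing $J$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:germs}
  The stabiliser of a germ in $Y$ is locally finite.
\end{lemma}

\begin{proof}
  No element maps an arc of $Y$ properly into itself, since its negative powers
  would contradict Lemma~\ref{lem:overlaps}. Let $g$ fix the germ of $[x,y]$ at
  $x$. For $z\in[x,y]$ close to $x$ we have $gz\in[x,y]$, so the segments
  $[x,z]$ and $g[x,z]$ are nested, and $gz=z$. Thus finitely many elements of
  the stabiliser fix a common arc, and so generate a finite group.
\end{proof}

\begin{lemma}\label{lem:parabolic}
  The fixed point of a parabolic element lies in $Y$.
\end{lemma}

\begin{proof}
  Let $h$ be parabolic with fixed point $z$, and let $w\in Y$ be the median of
  $p$, $hp$ and $z$. Both $w$ and $hw$ lie on $[hp,z]$, so $kw\in[w,z]$ for
  $k=h$ or $k=h^{-1}$. Then $w\in[k^{-n}w,z]$ for all $n\geq0$. These segments
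  shrink to $z$, so $w=z$.
\end{proof}

\subsection{Compactifying a real tree}

We shall also need a converse to Lemma~\ref{lem:overlaps}. Let $T$ be a
separable $\R$-tree that is not a point, and let $\widehat T$ be the union of
its metric completion and its boundary at infinity. Give $\widehat T$ the
\emph{observers' topology}, which is generated by the components of complements
of points. Then $\widehat T$ is a dendrite in which $T$ is dense, and each arc
of $T$ keeps its topology~\cite{chl}. Isometries of $T$ extend to
homeomorphisms of $\widehat T$.

\begin{proposition}\label{prop:compactify}
  If an isometric action of $G$ on $T$ has finite overlaps then $G$ acts on
  $\widehat T$ as a convergence group.
\end{proposition}

\begin{proof}
  Fix $o\in T$ and let $(g_n)$ be a sequence of distinct elements. Pass to a
  subsequence so that $g_no\to a$ and $g_n^{-1}o\to b$. If $g_n$ does not
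  converge to $a$ locally uniformly away from $b$ then, along a further
  subsequence, there are $x_n\to x\neq b$ with $z_n=g_nx_n\to y\neq a$.

  Choose arcs $I\subset(b,x)$ and $J\subset(a,y)$; these lie in $T$. By the
  definition of the topology, for large $n$ we have
  $I\subset[g_n^{-1}o,x_n]$ and $J\subset[g_no,z_n]$. The first inclusion says
  that $g_nI\subset[o,z_n]$.

  Let $K$ be the convex hull of $\set o\cup I\cup J$, and let $q$ and $q'$ be
  the projections of $z_n$ to $K$ and $g_nK$. Each of $[o,z_n]$ and
  $[g_no,z_n]$ meets both subtrees, and so contains both $q$ and $q'$. If
  $q'\in[q,z_n]$ then $J\subset[g_no,q']\subset g_nK$. Otherwise
  $q\in[q',z_n]$, and $g_nI\subset[o,q]\subset K$. As $K$ has finitely many
  maximal arcs, each alternative holds for only finitely many $n$, which is a
  contradiction.
\end{proof}

\section{An invariant length function}\label{sec:length}

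In this section $G$, $D$ and $Y$ are as in Section~\ref{sec:overlaps}.

\subsection{Packing arcs}

\begin{proposition}\label{prop:length}
  There is a $G$-invariant function $\ell$ from the arcs of $Y$ to
  $[0,\infty)$ that is additive under subdivision and is not identically zero.
\end{proposition}

\begin{proof}
  Fix a germ $\delta$ in $Y$. If only finitely many germs of the orbit
  $G\delta$ lie in each $K_s$ then the same is true of every arc $I$, and we
  let $\ell(I)$ be their number.

  Otherwise, let $J_n$ be arcs representing $\delta$ and shrinking to its base
  point. Let $N_n(I)$ be the largest number of translates of $J_n$ that are
  contained in $I$ and have disjoint interiors. This is $G$-invariant, and
  finite by Lemma~\ref{lem:overlaps}. If $I$ is cut into arcs $I_1$ and $I_2$
  then
  \begin{equation}\label{eq:additive}
    N_n(I_1)+N_n(I_2)\leq N_n(I)\leq N_n(I_1)+N_n(I_2)+1.
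  \end{equation}
  If $g_1\delta,\dotsc,g_k\delta$ are distinct germs in $K_s$ then for large
  $n$ the arcs $g_iJ_n$ lie in $K_s$ and have disjoint interiors. Hence
  $A_n=\sum_sN_n(K_s)$ tends to infinity. Define
  \begin{equation*}
    \ell(I)=\lim_\omega N_n(I)/A_n,
  \end{equation*}
  where $\omega$ is a non-principal ultrafilter. If $I$ is a concatenation of
  $r$ sub-arcs of translates of the $K_s$ then $N_n(I)\leq rA_n+r$, so
  $\ell(I)$ is finite. Additivity follows from~\eqref{eq:additive}, and
  $\sum_s\ell(K_s)=1$, where degenerate segments are given length zero.
\end{proof}

The function $(x,y)\mapsto\ell[x,y]$ is an invariant $0$-hyperbolic
pseudo-metric on $Y$. So there are an isometric action of $G$ on an $\R$-tree
$T_0$ and an equivariant distance-preserving map $\pi\from Y\to T_0$ such that
$T_0$ is the convex hull of $\pi(Y)$; see~\cite[Chapter 2]{chiswell}. Since
$\ell$ is additive, $\pi$ sends medians to medians.

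\begin{lemma}\label{lem:hyperbolic}
  Some element of $G$ is hyperbolic on $T_0$, and every such element is
  loxodromic on $D$.
\end{lemma}

\begin{proof}
  Take an arc $[x,y]$ of positive length, and a loxodromic $g$ as in
  Lemma~\ref{lem:axis}. It moves the points of $(g^-,g^+)$ monotonically, so
  $\ell[x,g^nx]=|n|\,\ell[x,gx]$. One of the arcs $[x,g^nx]$ contains $[x,y]$,
  so $\ell[x,gx]>0$ and $g$ is hyperbolic. A hyperbolic element has infinite
  order and fixes no point of $Y$, so it is loxodromic by
  Lemma~\ref{lem:parabolic}.
\end{proof}

The map $\pi$ may collapse arcs and may have jumps. The next proposition allows
for both.

\begin{proposition}\label{prop:isometric}
  If $G$ has no infinite locally finite subgroup then its action on $T_0$ has
  finite overlaps.
\end{proposition}

\begin{proof}
  Let $I$ and $J$ be arcs of $T_0$, and choose points of $Y$ with
  $J\subset[\pi x,\pi y]$ and $I\subset[\pi x',\pi y']$. Order $[x,y]$ from $x$
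  to $y$ and put $\lambda(z)=\ell[x,z]$. Let $\alpha<\beta$ be the distances
  from $\pi x$ to the end points of $J$.

  Suppose that $J\subset gI$, and let $u\leq v$ be the projections of $gx'$ and
  $gy'$ to $[x,y]$, in some order. As $\pi$ preserves medians,
  \begin{equation*}
    \lambda(u)\leq\alpha<\beta\leq\lambda(v).
  \end{equation*}
  In particular $u\neq v$, so $[u,v]\subset g[x',y']$. Put
  $u_0=\sup\set{z\mid\lambda(z)\leq\alpha}$ and
  $v_0=\inf\set{z\mid\lambda(z)\geq\beta}$. These points do not depend on $g$,
  and $u\leq u_0\leq v_0\leq v$. If $u_0<v_0$ then Lemma~\ref{lem:overlaps}
  leaves finitely many choices for $g$.

  Now suppose that $u_0=v_0=z$. If $\lambda(z)>\alpha$ then $u<z$, and
  $\ell[w,z]\geq\lambda(z)-\alpha$ for all $w<z$. If $\lambda(z)\leq\alpha$
  then $v>z$, and $\ell[z,w]\geq\beta-\alpha$ for all $w>z$. In both cases we
  obtain a germ $\delta$ and a number $\mu>0$, independent of $g$, such that
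  $\delta$ lies in $g[x',y']$ and every arc representing $\delta$ has length at
  least $\mu$. At most $\ell[x',y']/\mu$ translates of $\delta$ lie in
  $[x',y']$, so $g^{-1}\delta$ takes finitely many values. The stabiliser of
  $\delta$ is finite by Lemma~\ref{lem:germs}, and the result follows.
\end{proof}

\subsection{Extracting a splitting}

We use the following special case of the Main Theorem of~\cite{guirardel}.

\begin{theorem}\cite{guirardel}\label{thm:guirardel}
  Let a finitely generated group $G$ act minimally and non-trivially by
  isometries on an $\R$-tree $T$. Suppose that arc stabilisers are finite and
  satisfy the ascending chain condition. Then either $G$ splits over a finite
  subgroup, or $T$ decomposes as a graph of actions in which each vertex action
  is of one of the following types:
  \begin{enumerate}
    \item simplicial;
    \item axial, that is, an action on a line with dense orbits;
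    \item of Seifert type, that is, dual modulo its kernel to an arational
      measured foliation on a compact 2-orbifold.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:splitting}
  If $G$ has no infinite locally finite subgroup then it splits over a finite
  subgroup, or over a two-ended subgroup containing an element that is
  hyperbolic on $T_0$.
\end{corollary}

\begin{proof}
  Suppose that $G$ does not split over a finite subgroup. By
  Lemma~\ref{lem:hyperbolic} and Proposition~\ref{prop:isometric},
  Theorem~\ref{thm:guirardel} applies to the minimal subtree of $T_0$, and
  decomposes it as a graph of actions. An edge of a simplicial vertex tree
  would give a splitting over an arc stabiliser, which is finite. In an axial
  vertex action infinitely many elements move a given point by less than $1$,
  which contradicts finite overlaps.

  So some vertex action is of Seifert type. Its kernel fixes an arc, and is
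  therefore finite. As in the corollary to the Main Theorem
  of~\cite{guirardel}, cutting the orbifold along an essential simple closed
  curve (or 1-suborbifold, if there are mirrors) splits $G$ over the preimage
  of the fundamental group of the curve. This preimage is two-ended. The curve
  has positive intersection number with the foliation, by arationality, and so
  represents a hyperbolic element.
\end{proof}

\section{A limit of amalgams}\label{sec:example}

We now turn to the counterexample. From here until Section~\ref{sec:conclusion}
the letter $G$ is reserved for the group that we construct.

\subsection{A torsion group}

Let $\Phi=\F_3^2\rtimes\SL_2(\F_3)$, acting affinely on $\F_3^2$, and consider
its elements
\begin{equation*}
  a(x,y)=(x+y,y+1),\qquad a'(x,y)=(x+1,y),\qquad f(x,y)=(y,-x).
\end{equation*}
The elements $a$ and $a'$ have order 3, commute, and generate a group of
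order 9.

\begin{lemma}\label{lem:phi}
  The group $\Phi$ is generated by $a$ and $faf^{-1}$. None of $f$, $faf^{-1}$
  and $f^{-1}af$ lies in $\gen{a,a'}$.
\end{lemma}

\begin{proof}
  The linear parts of $a$ and $faf^{-1}$ are upper and lower elementary
  matrices, so $H=\gen{a,faf^{-1}}$ maps onto $\SL_2(\F_3)$. Hence $H$ contains
  either all translations or only the trivial one. In the second case $H$ has a
  central element with linear part $-1$, whose unique fixed point is fixed by
  $H$. But $a$ has no fixed point, so $H=\Phi$. As $\Phi$ is not abelian, none
  of the three elements listed commutes with $a$.
\end{proof}

Let $C$ be the elementary abelian 3-group with basis $c_1,c_2,\dotsc$, and let
$C_n=\gen{c_1,\dotsc,c_n}$, with $C_0$ trivial. For $n\geq1$ put
$E_n=C_{n-1}\times\Phi$. We regard $C_{n+1}$ as a subgroup of $E_n$ by setting
$c_n=a$ and $c_{n+1}=a'$, and we write $e_n$ for the copy of $f$ in $E_n$. Then
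$e_n$ centralises $C_{n-1}$. By Lemma~\ref{lem:phi} it does not lie in
$C_{n+1}$, and
\begin{gather}
  E_n=\gen{C_n,\,e_nC_ne_n^{-1}},\label{eq:generate}\\
  e_n^{\pm1}ce_n^{\mp1}\notin C_{n+1}\quad\text{for all }c\in C_n-C_{n-1}.
    \label{eq:escape}
\end{gather}

\begin{lemma}\label{lem:M}
  There is a finitely generated torsion group $M$ containing $C$ and all of the
  groups $E_n$, compatibly with the inclusions of $C_{n+1}$, such that
  \begin{enumerate}
    \item $E_n\cap C=C_{n+1}$ for all $n$,
    \item $C\cap e_n^{\pm1}Ce_n^{\mp1}\subset C_{n+1}$ for all $n$, and
    \item $e_j^{\pm1}\notin Ce_iC$ whenever $i\neq j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We define finite groups $U_n$ containing $E_n$, starting from $U_1=E_1$. The
  amalgam $U_n*_{C_{n+1}}E_{n+1}$ is virtually free, and hence residually
  finite. Let $U_{n+1}$ be a finite quotient in which all non-trivial elements
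  of syllable length at most four survive. Then $U_n$ and $E_{n+1}$ embed in
  $U_{n+1}$ with intersection $C_{n+1}$. The union $U$ of the $U_n$ contains
  $C$. For $m\geq n$ we have $U_n\cap C_{m+2}\subset U_m\cap E_{m+1}=C_{m+1}$,
  so $U_n\cap C=C_{n+1}$. This gives the first property.

  We claim that if $x,y\in U_n-C$ and $c,c'\in C$ satisfy $cxc'=y$ then
  $c,c'\in C_{n+1}$. If not, there is $m\geq n$ such that $c$ and $c'$ both lie
  in $C_{m+2}$ but do not both lie in $C_{m+1}$. If one of them lay in
  $C_{m+1}$ then the other would lie in $U_m\cap C=C_{m+1}$, so neither does.
  Then $cxc'y^{-1}$ is a reduced word of length four in
  $U_m*_{C_{m+1}}E_{m+1}$, and so is non-trivial in $U$. This proves the claim.

  The second property is the case $x=y=e_n^{\pm1}$. For the third we may take
  $i<j$. If $ce_ic'=e_j^{\pm1}$ then $c,c'\in C_{j+1}$ by the claim, so
  $e_i\in U_{j-1}\cap E_j=C_j$. This is false, as $e_i\notin C$ by the first
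  property.

  Finally, every countable torsion group embeds in a two-generator torsion
  group~\cite{hickin,phillips}. Let $M$ be such a group containing $U$.
\end{proof}

\subsection{The sequence of trees}

For $n\geq1$ let $F_n$ be a new copy of $E_n$, with isomorphism
$\theta_n\from F_n\to E_n$, and let $f_n=\theta_n^{-1}(e_n)$. Identifying the
two copies of $C_n$, form the amalgam
\begin{equation*}
  G_n=M*_{C_n}F_n.
\end{equation*}
Define $G_n\to G_{n+1}$ to be the identity on $M$ and to send $x\in F_n$ to
$f_{n+1}\theta_n(x)f_{n+1}^{-1}$. These rules agree on $C_n$, which is
centralised by $f_{n+1}$. The image contains $M$ and
$f_{n+1}C_{n+1}f_{n+1}^{-1}$, so the homomorphism is surjective
by~\eqref{eq:generate}.

\begin{definition}
  Let $G$ be the direct limit of the groups $G_n$.
\end{definition}

This group is finitely generated, being a quotient of $G_1$, and it contains
$M$.

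Let $T_n$ be the Bass--Serre tree of $G_n$, with edges of length $2^{-n}$. Let
$\epsilon_n=[o_n,v_n]$ be the edge whose ends have stabilisers $M$ and $F_n$.
Define an equivariant surjection $T_n\to T_{n+1}$ by sending $o_n$ to
$o_{n+1}$, sending $v_n$ to $f_{n+1}o_{n+1}$, and sending $\epsilon_n$
isometrically to the path $\epsilon_{n+1}\cup f_{n+1}\epsilon_{n+1}$ between
these vertices.

\begin{definition}
  A \emph{turn} in $T_n$ is an ordered pair of edges issuing from a common
  vertex. It is a translate either of $(\epsilon_n,m\epsilon_n)$ at $o_n$ with
  $m\in M$, or of $(\epsilon_n,x\epsilon_n)$ at $v_n$ with $x\in F_n$. Its
  \emph{label} is the element $m$ or $\theta_n(x)$ of $M$, which is defined up
  to multiplication by $C_n$ on each side.

  A turn is \emph{legal} if its label does not lie in $C$. An edge path is
  \emph{legal} if all of its turns are.
\end{definition}

Exchanging the two edges of a turn inverts its label, and the edges coincide
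exactly when the label lies in $C_n$. So legal paths are geodesics.

The map $T_n\to T_{n+1}$ sends a turn to the turn formed by the first edges of
the two image paths. This preserves labels: the two model turns are sent to
$(\epsilon_{n+1},m\epsilon_{n+1})$ and
$f_{n+1}(\epsilon_{n+1},\theta_n(x)\epsilon_{n+1})$. In the middle of the image
of each edge there is one new turn, which has label $e_{n+1}^{\pm1}$ and is
legal. Therefore legal paths are sent to legal paths.

\begin{lemma}\label{lem:legal}
  For any two vertices of $T_n$, the geodesic between their images in $T_m$ is
  legal for all large $m$.
\end{lemma}

\begin{proof}
  A single edge is legal. By induction on the number of edges it is enough to
  treat vertices $x$ and $z$ for which $[x,y]$ and $[y,z]$ are legal for some
  vertex $y$. Replace $y$ by the median of the three. We are done unless $y$ is
  interior to $[x,z]$ and the turn there has label $c\in C_k-C_{k-1}$ for some
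  $k>n$.

  In that case $[x,z]$ embeds in $T_{k-1}$. Consider the two edges of $T_{k-1}$
  that form the turn at the image of $y$. Up to translation, their images in
  $T_k$ are the paths with vertices
  \begin{equation*}
    o_k,\ v_k,\ f_k^{\pm1}o_k\qquad\text{and}\qquad o_k,\ v_k,\ cf_k^{\pm1}o_k.
  \end{equation*}
  The sign is $+$ for a turn at a translate of $o_{k-1}$ and $-$ for a turn at
  a translate of $v_{k-1}$. These paths share one edge and then separate in a
  turn with label $e_k^{\mp1}ce_k^{\pm1}$. This turn is legal
  by~\eqref{eq:escape} and Lemma~\ref{lem:M}(1). So the geodesic between the
  images of $x$ and $z$ in $T_k$ is legal.
\end{proof}

Let $T$ be the direct limit of the sets $T_n$. Given finitely many vertices of
$T_n$, Lemma~\ref{lem:legal} shows that for large $m$ the convex hull of their
images in $T_m$ embeds isometrically in all later trees. Hence the distance
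between the images of any two points is eventually constant. This distance
makes $T$ an $\R$-tree on which $G$ acts by isometries, and the convex hulls
just described embed isometrically in $T$. This is strong convergence in the
sense of Gillet and Shalen~\cite{gilletshalen}.

Let $o$ and $\epsilon$ be the images in $T$ of $o_1$ and $\epsilon_1$, so that
$\epsilon$ is an arc of length $1/2$. Since $T_1$ maps onto $T$, every arc of
$T$ is covered by finitely many translates of $\epsilon$. In particular $T$ is
separable.

Say that an interior point of $\epsilon$ has \emph{level} $j$ if its distance
from $o$ is an odd multiple of $2^{-j}$. The interior vertices of the image of
$\epsilon_1$ in $T_m$ are the points of level at most $m$, and the turn at a
point of level $j$ has label $e_j^{\pm1}$. When $j<m$ this point is a translate
of $o_m$. In particular $Go\cap\epsilon$ is dense in $\epsilon$.

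\subsection{Properties of the limit}

\begin{proposition}\label{prop:example_overlaps}
  The action of $G$ on $T$ has finite overlaps.
\end{proposition}

\begin{proof}
  Let $I$ and $J$ be arcs. After shrinking and translating $J$ we may assume
  that $J\subset\epsilon$. Cover $I$ by translates
  $h_1\epsilon,\dotsc,h_r\epsilon$. If $J\subset gI$ then some $gh_i\epsilon$
  contains at least $1/r$ of the length of $J$. So it is enough to fix $\eta>0$
  and show that $g\epsilon\cap\epsilon$ has length at least $\eta$ for only
  finitely many $g$.

  Such an intersection has an interior point $x$ whose level $j$ is bounded in
  terms of $\eta$. There are finitely many possibilities for $x$. For large $m$
  the configuration formed by $\epsilon$ and $g\epsilon$ lifts isometrically to
  $T_m$, with $g$ replaced by a preimage in $G_m$. There $x$ is a vertex, so
  $y=g^{-1}x$ is an interior vertex of the lift of $\epsilon$, of some level
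  $i$. The turn at $y$ is carried to the turn at $x$, possibly with its edges
  exchanged. Thus $e_j^{\pm1}\in Ce_iC$, and $i=j$ by Lemma~\ref{lem:M}(3). So
  there are finitely many possibilities for $y$.

  Fix $x$ and $y$, and whether or not $g$ preserves the orientation of
  $\epsilon$ near $y$. Then $g$ is determined up to the subgroup $H$ that fixes
  both germs of $\epsilon$ at $x$. For large $m$, any given finite subset of
  $H$ lifts to the stabiliser in $G_m$ of the turn at $x$. This stabiliser is
  conjugate to $C_m\cap e_j^{\pm1}C_me_j^{\mp1}$, which has order at most
  $3^{j+1}$ by Lemma~\ref{lem:M}(2). So $H$ is finite.
\end{proof}

\begin{lemma}\label{lem:torsion}
  Every element of $G$ of infinite order is hyperbolic on $T$.
\end{lemma}

\begin{proof}
  If $g$ fixes a point of $T$ then, for large $m$, a preimage of $g$ in $G_m$
  fixes a point of $T_m$. This preimage is conjugate into $M$ or $F_m$, and so
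  has finite order.
\end{proof}

\begin{proposition}\label{prop:no_splitting}
  If $G$ splits over a subgroup $H$ then $H$ contains a conjugate of $C$.
\end{proposition}

\begin{proof}
  We show that $C$ fixes an edge of the Bass--Serre tree of the splitting. We
  write $F_n$ also for its image in $G$. Finitely generated torsion groups fix
  vertices~\cite[I.6]{serre}, so the subtrees $\Fix M$ and $\Fix F_n$ are
  non-empty. They are disjoint, because $M$ and $F_n$ generate $G$. Let
  $[y_n,x_n]$ be the shortest path from the first to the second.

  The group $C_{n+1}$ fixes $y_n$. The group
  $C'=f_{n+1}C_{n+1}f_{n+1}^{-1}$ is contained in $F_n$, so it fixes $x_n$.
  Both groups fix any vertex $w\in\Fix F_{n+1}$, so both fix the median of
  $y_n$, $x_n$ and $w$. They generate $F_{n+1}$ by~\eqref{eq:generate}, so
  $\Fix F_{n+1}$ meets $[y_n,x_n]$. It follows that $[y_{n+1},x_{n+1}]$ is an
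  initial segment of $[y_n,x_n]$.

  Hence the first edge of $[y_1,x_1]$ lies in every $[y_n,x_n]$. Since
  $C_n\subset M\cap F_n$ fixes $[y_n,x_n]$, this edge is fixed by $C$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

All of the ingredients for the results stated in the introduction are now in
place.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
  Corollary~\ref{cor:splitting} gives the splitting. When its edge group is
  two-ended, it contains a loxodromic element by Lemma~\ref{lem:hyperbolic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
  Take $G$ and $T$ from Section~\ref{sec:example}. By
  Propositions~\ref{prop:example_overlaps} and~\ref{prop:compactify}, $G$ acts
  as a convergence group on the dendrite $\widehat T$. The point $o$ is fixed
  by the infinite group $M$, so it lies in the limit set. Its orbit is dense,
  so the limit set is $\widehat T$ and the action is minimal. By
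  Lemma~\ref{lem:torsion} every element of infinite order fixes the two ends of
  an axis in $T$, so there are no parabolic elements.

  No finite or two-ended group contains the infinite torsion group $C$, so by
  Proposition~\ref{prop:no_splitting} the group $G$ does not split over such a
  subgroup. As $G$ is infinite, it is one-ended by Stallings' theorem.
\end{proof}

For the corollary we need Bowditch's dendrite quotient; see
also~\cite{dasguptahruska} for an account of it.

\begin{theorem}\cite{treelike}\label{thm:quotient}
  Let $G$ be a one-ended finitely generated group with no infinite torsion
  subgroup, with a minimal convergence action on a metrisable continuum $Z$.
  Suppose that some cut point of $Z$ is not a parabolic fixed point. Then there
  are a convergence action of $G$ on a dendrite $D$ and an equivariant
  continuous surjection $Z\to D$, such that points with distinct images are
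  separated by a cut point of $Z$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:cutpoints}]
  Suppose that the conclusion fails, and take $D$ from
  Theorem~\ref{thm:quotient}. The action on $D$ is minimal, so it has no global
  fixed point. As $G$ is one-ended, Theorem~\ref{thm:positive} shows that it
  splits over a two-ended subgroup $H$ containing an element $h$ that is
  loxodromic on $D$. Then $h$ is loxodromic on $Z$, and its fixed points
  $h^\pm\in Z$ have distinct images in $D$. So they are separated by a cut
  point $c$.

  We have $\Lambda H=\set{h^+,h^-}$, and by hypothesis $Z-\Lambda H$ is the
  union of two disjoint non-empty $H$-invariant open sets. Let $U$ be the one
  that does not contain $c$. Let $B$ be a component of the closed set
  $U\cup\Lambda H$ that meets $U$. Each component of a proper closed subset of
  a continuum meets the frontier of that subset, so $B$ contains $h^+$ or
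  $h^-$. Therefore $B$ is $h$-invariant. It is closed and meets $U$, so it
  contains both $h^+$ and $h^-$. But $B$ is connected and avoids $c$, a
  contradiction.
\end{proof}

The group in Theorem~\ref{thm:negative} is not finitely presented. If it were,
it would be equal to $G_n$ for large $n$, and so would split over $C_n$. Our
results therefore leave the following case undecided.

\begin{question}
  Does Question~\ref{q:main} have a positive answer for finitely presented
  groups that contain an infinite locally finite subgroup?
\end{question}

Proposition~\ref{prop:no_splitting} restricts the splittings of our example,
but does not exclude them all. Minasyan's groups~\cite{minasyan} suggest that
one might do better.

\begin{question}
  Can the group in Theorem~\ref{thm:negative} be chosen to have Serre's
  property FA?
\end{question}

\end{document}
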